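\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\tP}{\widetilde\Phi}

\begin{document}
\title[Round points beyond quadratic convexity]{Round Points beyond Quadratic
Convexity for Closed and Free Boundary Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Vogiatzi proved that quadratically convex submanifolds of arbitrary
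codimension shrink to round points under closed or spherical free boundary mean
curvature flow, assuming additional pinching in dimensions at most seven. We
remove the additional assumption for all $n\ge5$. We also lower the weight
placed on the nonprincipal part of the second fundamental form from $(n-1)/2$
to $\sqrt{n-1}$, which is the optimal order for preservation. The range
$n\ge5$ is exact: quadratic convexity is not preserved for $n=3,4$, and does
not force a round point for $n=2$.

For $n=3$ we prove closed and free boundary convergence under
$|A|^2+\frac15|R^\perp|<\frac12|H|^2$, in any codimension. The coefficient
$\frac12$ is sharp for closed flows. This raises the Andrews--Baker constant
from $4/9$ to $17/36$, and we show that no preserved cone implying convexity
can reach a constant above $71/144$. For $n=2$ the constant rises from $2/3$
to $7/10$.
\end{abstract}
\maketitle
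\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A family of immersions $F:M^n\times[0,T)\to\R^{n+m}$ moves by mean curvature
flow (MCF) if $\partial_tF=H$, where $H$ is the trace of the second fundamental
form $A$. Huisken \cite{Huisken} proved that closed convex hypersurfaces shrink
to round points. Stahl \cite{Stahl} obtained the corresponding result for
convex hypersurfaces meeting a fixed sphere orthogonally.

In arbitrary codimension, Andrews--Baker \cite{AB} proved convergence to a round
point for closed submanifolds with $H\ne0$ and
\[
|A|^2\le\frac{|H|^2}{n-1}\quad(n\ge4),\qquad
|A|^2\le\frac4{3n}|H|^2\quad(n=2,3).
\]
The products $\mathbb S^{n-1}(r)\times\mathbb S^1(1)$ with small $r$ collapse to
circles and show that $\frac1{n-1}$ cannot be increased. In dimensions two and
three there is a gap between the two constants. Baker--Nguyen \cite{BN}
introduced the idea of adding the normal curvature to the pinching condition for
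surfaces in $\R^4$; see also \cite{PSX}. Chow \cite{Chow} recently proved
convergence of closed flows with $n\ge10$ under a tensorial condition.

Our starting point is the work of Nguyen--Vogiatzi \cite{NV}. Where $H\neq0$,
write $\nu=H/|H|$ and $A=h\nu+A^-$ with $h=\ip A\nu$, and let $\lambda_1$ be the
least eigenvalue of $h$. With $\kappa=14/5$, set
\begin{equation}\label{Phib}
\Phi_b=|H|\lambda_1-\frac{n-1}2\lambda_1^2-b|A^-|^2
+\kappa\Big(\frac{|H|^2}{n-1}-|A|^2\Big).
\end{equation}
Quadratic convexity in the sense of \cite{NV} is the inequality
\[
F_\e:=\Phi_{(n-1)/2}-\kappa\e|H|^2>0 .
\]
For small $\e>0$, they prove that it is preserved and leads to a round point,
for closed flows with $n\ge5$ and for free boundary flows with $n\ge4$. When
$n\le7$ they also assume $|A|^2<\frac{3(n+1)}{2n(n+2)}|H|^2$ in the closed case
and $|A|^2<\frac4{3n}|H|^2$ in the free boundary case. We determine the
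dimensions in which their statement holds without these assumptions, enlarge the
class of initial data, and treat dimensions two and three.

By a \emph{compact flow} we mean a maximal smooth MCF of a compact connected
manifold which is either closed, or lies in the closed unit ball with nonempty
boundary meeting the unit sphere orthogonally. It \emph{shrinks to a round
point} if $T<\infty$ and there are a point $q$ and an $(n+1)$-dimensional linear
subspace $V$ such that, after reparametrisation,
\[
\frac{F(\cdot,t)-q}{\sqrt{2n(T-t)}}
\]
converges in $C^\infty$ to the unit sphere of $V$. In the free boundary case we
require instead that $|q|=1$, $q\in V$, and that the convergence, up to the
boundary, is to the hemisphere $\{x\in V:|x|=1,\ \ip xq\le0\}$.

\begin{theorem}[Dimensions five and higher]\label{thmA}
Let $n\ge5$, $m\ge1$ and $\sqrt{n-1}\le b\le\frac{n-1}2$. If a compact flow
initially satisfies $H\ne0$ and $\Phi_b>0$, then it does so at all times, and it
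shrinks to a round point.

The inequality $\Phi_b>\delta|H|^2$ is also preserved, for every $\delta\ge0$ in
the closed case and for $0\le\delta<\frac1{80n}$ in the free boundary case.
\end{theorem}

The choice $b=\frac{n-1}2$ gives both main theorems of \cite{NV} for all
$n\ge5$, with no additional pinching. The choice $b=\sqrt{n-1}$ gives a strictly
larger class for every $n\ge6$. It allows $|A^-|^2/|H|^2$ to be of order
$n^{-3/2}$, whereas quadratic convexity allows order $n^{-2}$.

Let $|R^\perp|^2=\sum_{\alpha,\beta}|[A_\alpha,A_\beta]|^2$ be the squared norm
of the normal curvature.

\begin{theorem}[Dimensions two and three]\label{thmB}
Let $m\ge1$ and
\[
(\gamma_2,c_2)=\Big(\frac19,\frac{13}{18}\Big),\qquad
(\gamma_3,c_3)=\Big(\frac15,\frac12\Big).
\]
If a compact flow of dimension $n\in\{2,3\}$ initially satisfies
\[
|A|^2+\gamma_n|R^\perp|<c_n|H|^2,
\]
then it does so at all times, and it shrinks to a round point. The hypothesis
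holds if $n=2$ and $|A|^2<\frac7{10}|H|^2$, or if $n=3$ and
$|A|^2<\frac{17}{36}|H|^2$.
\end{theorem}

The products $\mathbb S^2(r)\times\mathbb S^1(1)$ have $R^\perp=0$, so $c_3$ is
sharp for closed flows. To our knowledge, Theorem \ref{thmB} is the first
improvement of the constant $4/9$, the first improvement of $2/3$ in codimension
at least three, and the first free boundary theorem of this kind for $n=2,3$ in
higher codimension. For closed surfaces in $\R^4$, a larger constant is stated
in \cite{BN}; see Remark \ref{remBN}.

\begin{theorem}[Sharpness]\label{thmC}
Let $m\ge2$. The following hold for closed flows and for free boundary flows.
\begin{enumerate}[(i)]
\item If $n=3$ or $4$ and $\e\ge0$ is small, then $F_\e>0$ is not preserved.
\item If $n$ is large and $0\le b\le\sqrt n/10$, then $\Phi_b>0$ is not
preserved.
\item If $n=3$ and $c>\frac{71}{144}$, then no open $O(3)\times O(m)$-invariant
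cone $U$ with $\{|A|^2<c|H|^2\}\subset U\subset\{H\ne0,\ h>0\}$ is preserved.
\end{enumerate}
\end{theorem}

For $n=2$, the Veronese surface in $\R^5$ has $\lambda_1=|H|/2$ and
$|A^-|^2=|H|^2/3$. It therefore satisfies $F_\e>0$ for small $\e$, yet it
shrinks homothetically. So the assertion that quadratic convexity alone is
preserved and forces a round point holds exactly when $n\ge5$.

\begin{remark}
\begin{enumerate}
\item We do not decide whether $F_\e>0$ alone forces convergence when $n=4$, nor
whether $|A|^2<\frac12|H|^2$ does when $n=3$. Theorem \ref{thmC} shows that the
first cannot be proved by preserving $F_\e>0$, and that the second cannot be
proved by any preserved cone which implies $h>0$.
\item For large $n$, neither Chow's cone nor $\{\Phi_b>0\}$ contains the other.
His forces $h\le\frac2n|H|g$, while ours allows an eigenvalue of order
$n^{-1/2}|H|$. His allows $|A^-|^2$ of order $|H|^2/n$. His theorem concerns
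closed flows with $n\ge10$.
\end{enumerate}
\end{remark}

Section \ref{sec:not} fixes notation. Sections \ref{sec:high} and \ref{sec:low}
prove the interior inequalities for Theorems \ref{thmA} and \ref{thmB}, and
Section \ref{sec:bdry} treats the boundary and completes the proof of
preservation. The singularity analysis of \cite{NV} depends on the bound
$|A|^2<\frac4{3n}|H|^2$, which we do not have. We replace it in Section
\ref{sec:grad} by a rigidity theorem for ancient flows. Its derivative estimates
are proved on blowup limits after reflection, so they involve no boundary terms.
Convergence is proved in Section \ref{sec:conv}, and Theorem \ref{thmC} in
Section \ref{sec:sharp}.

\section{Notation and Algebraic Pinching Estimates}\label{sec:not}

Put $N=n-1$ and $\cL=\nabla_{\partial_t}-\Delta$, with the metric time
connection of \cite{AB}. The shape operators $A_\alpha$ in an orthonormal normal
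frame satisfy
\begin{equation}\label{Q}
\cL A=\cQ(A),\qquad
\cQ(A)_\alpha=\sum_\beta\ip{A_\alpha}{A_\beta}A_\beta
+\sum_\beta[A_\beta,[A_\beta,A_\alpha]] .
\end{equation}
For a smooth function $\Psi$ of $A$ we have $\cL\Psi=\cR\Psi+\cG\Psi$, where
\[
\cR\Psi=D\Psi[\cQ(A)],\qquad \cG\Psi=-\sum_lD^2\Psi[\nabla_lA,\nabla_lA].
\]
This remains true at a given point if $\Psi$ involves an auxiliary tensor,
extended from that point by parallel transport in time and along radial
geodesics. An \emph{upper support} for a function $\Phi$ at a point is a smooth
function $\tP\ge\Phi$ nearby, with equality at the point.

We take $\nu_1=\nu$, and diagonalise $h=A_1$ with eigenvalues
$\lambda_1\le\dots\le\lambda_n$. A ring denotes the trace free part, and
\[
X=|\mathring h|^2,\qquad Y=|A^-|^2,\qquad S=X+Y=|\mathring A|^2,\qquad
\rho=|R^\perp| .
\]
Unless stated otherwise, pointwise calculations are made with $|H|=1$. We often
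use $|[B,B']|^2\le2|B|^2|B'|^2$ for symmetric matrices.

\subsection{Reaction and gradient identities}
Set
\begin{gather*}
\mathcal C=\sum_{\alpha>1}|[h,A_\alpha]|^2,\qquad
\mathcal D=\sum_{\alpha>1}\ip h{A_\alpha}^2,\\
\mathcal N=\sum_{\alpha,\beta>1}\big(\ip{A_\alpha}{A_\beta}^2
+|[A_\alpha,A_\beta]|^2\big)\le2Y^2 .
\end{gather*}
From \eqref{Q} we obtain, as in \cite[Section 3]{NV},
\begin{equation}\label{react}
\begin{gathered}
\cR|H|=|h|^2|H|,\qquad \cR|A^-|^2=2\mathcal C+2\mathcal N,\\
\cR|A|^2=2|h|^4+4\mathcal C+4\mathcal D+2\mathcal N,\qquad
\cR h_{11}=|h|^2\lambda_1+\mathcal T,\\
\mathcal T=2\sum_{\alpha>1}\ip h{A_\alpha}(A_\alpha)_{11}
-2\sum_{\alpha>1}\sum_j(\lambda_j-\lambda_1)(A_\alpha)_{1j}^2 .
\end{gathered}
\end{equation}

By Codazzi, the tensors $T^\alpha=\ip{\nabla A}{\nu_\alpha}$ are fully
symmetric. Write $T=T^1$, $p=\tr T=\nabla|H|$, and for $\alpha>1$,
\[
w^\alpha=\tr T^\alpha,\qquad E^\alpha=T^\alpha-w^\alpha\otimes h,\qquad
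W=\sum_{\alpha>1}w^\alpha\otimes A_\alpha .
\]
Thus $|w|=|\nabla^\perp\nu|$ and $|W|^2\le Y|w|^2$. Along the line
$A+s\nabla_lA$, the first two derivatives at $s=0$ are
\begin{equation}\label{var}
\begin{gathered}
|H|'=p_l,\qquad |H|''=|w_l|^2,\qquad h'=T_l+W_l,\\
h''=2\sum_{\alpha>1}w^\alpha_lT^\alpha_l-2p_lW_l-|w_l|^2h .
\end{gathered}
\end{equation}
Applying this to $|A^-|^2=|A|^2-|h|^2$ gives
\begin{equation}\label{GY}
-\tfrac12\cG|A^-|^2=|E|^2-2\ip{T-p\otimes h}W-|W|^2 .
\end{equation}

A symmetric three-tensor $T$ with trace $p$ splits orthogonally into a trace
free part $T^0$ and the tensor
$(p_i\delta_{jk}+p_j\delta_{ik}+p_k\delta_{ij})/(n+2)$. Hence
\begin{equation}\label{kato}
|T|^2=|T^0|^2+\frac{3|p|^2}{n+2},\qquad
|\nabla\mathring A|^2\ge\frac{2N}{n(n+2)}|\nabla H|^2 .
\end{equation}
We also need the following inequality from \cite[Section 4]{Lynch}; compare
\cite[Section 3]{NV}. If $X\le N/n$, then
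\begin{equation}\label{lynch}
|E|^2\ge\frac2{n+2}\Big(\sqrt{N/n}-\sqrt X\Big)^2|w|^2 .
\end{equation}
Indeed, the nonsymmetric part of $E^\alpha$ has squared norm
$\frac23\sum_j(w^\alpha_j)^2\sum_{i\ne j}\lambda_i^2$, and its symmetric part
has trace $\frac23(w^\alpha-hw^\alpha)$. Therefore
$|E|^2\ge\frac{2n}{N(n+2)}\sum_j(1-\lambda_j)^2|w_j|^2$, and it remains to use
$\lambda_j\le\frac1n+\sqrt{NX/n}$.

\subsection{Algebraic consequences of the pinching}
Let $n\ge5$ and $\sqrt N\le b\le N/2$, so that $b\ge2$. Write $\Phi=\Phi_b$ and
\[
L=b+\kappa,\qquad \tau=1-N\lambda_1,\qquad y=\tfrac1n-\lambda_1\ge0 .
\]
Then \eqref{Phib} becomes
\begin{equation}\label{psi}
\Phi+\kappa X+LY=\psi:=\frac{1-\tau^2}{2N}+\frac\kappa{nN}
=\frac{n+1}{2n^2}+\frac\kappa{nN}-\frac yn-\frac N2y^2 .
\end{equation}
In particular $\Phi/|H|^2$ is largest exactly at umbilic points. If
$\lambda_1\le0$, then $|h|^2\ge1/N$, so $\Phi\le0$, strictly if $\lambda_1<0$.
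Thus $\Phi>0$ implies $h>0$, and $\Phi\ge0$ implies $\frac1n\le\tau\le1$ and
\begin{equation}\label{psibounds}
N\psi\le1.06,\qquad \psi\le\frac{1.3}n-\frac N2y^2,\qquad
\tau\sqrt{N\psi}\le\frac34 .
\end{equation}
The last bound holds because
$\tau^2N\psi\le\frac18(1+2\kappa/n)^2\le\frac9{16}$.

\section{Curvature Preservation for \texorpdfstring{$n\ge5$}{n>=5}}
\label{sec:high}

Since $\tau>0$, replacing $\lambda_1$ in \eqref{Phib} by $h(e,e)$, for a unit
minimum eigenvector $e=e_1$, gives an upper support $\tP$.

\begin{lemma}[Interior inequality]\label{lem:high}
There is $\theta>0$ such that, wherever $H\ne0$ and $\Phi\ge0$,
\[
\cL\tP\ge2\big(|h|^2+|\nabla^\perp\nu|^2\big)\Phi
+\theta\big(|\nabla A|^2+|H|^2|A^-|^2\big).
\]
\end{lemma}

We estimate the reaction and gradient terms separately.

\subsection{Reaction terms}
By \eqref{react},
\begin{equation}\label{Rexact}
\cR\tP-2|h|^2\Phi=\tau\mathcal T+2L(|h|^2Y-\mathcal N)
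-2(L+\kappa)\mathcal C-4\kappa\mathcal D .
\end{equation}
Split $Y=Y_d+Y_o$ into the contributions of the diagonal and off-diagonal
entries of $A^-$, and put $\Lambda=\lambda_n-\lambda_1$. Then
\[
\mathcal C\le\Lambda^2Y_o,\qquad \mathcal D\le XY_d,\qquad
\mathcal T\ge-2\sqrt X\,Y_d-\Lambda Y_o .
\]
So \eqref{Rexact} is at least $a_dY_d+a_oY_o$, where
\begin{align*}
a_d&=2L(\tfrac1n+X-2Y)-4\kappa X-2\tau\sqrt X,\\
a_o&=2L(\tfrac1n+X-2Y)-2(L+\kappa)\Lambda^2-\tau\Lambda .
\end{align*}
By \eqref{psi}, $LY\le\psi-\kappa X$ and $X\le\psi/\kappa$. With
\eqref{psibounds} and $n\le\frac54N$, this gives
\[
n\tau\sqrt X\le\frac{15}{16}\sqrt{N/\kappa}\le0.561\,b .
\]
Therefore $na_d\ge2L-5.2-1.13b\ge0.4$.

For $a_o$, put $z=\lambda_n-\frac1n$, so that $y^2+z^2\le X$. Then
$\Lambda^2\le2X$, whence $n\tau\Lambda\le0.8b$. Also
\[
\Lambda^2=(y+z)^2\le\tfrac73y^2+\tfrac74z^2\le\tfrac74X+\tfrac7{12}y^2 .
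\]
It follows that
\begin{align*}
a_o&\ge\frac{2L}n-4\psi-\frac{3L-\kappa}2X-\frac76(L+\kappa)y^2-\tau\Lambda\\
&\ge\frac{2L}n-\Big(\frac{15b}{28}+5\Big)\psi-\frac76(L+\kappa)y^2-\tau\Lambda .
\end{align*}
Insert the second bound of \eqref{psibounds}. The coefficient of $y^2$ is then
positive, because $\frac52N\ge5b\ge\frac76(b+2\kappa)$. Hence
\[
na_o\ge2b+5.6-1.3\Big(\frac{15b}{28}+5\Big)-0.8b\ge0.5b-0.9\ge0.1 .
\]
We have proved $\cR\tP\ge2|h|^2\Phi+Y/(10n)$.

\subsection{Gradient terms}
Let $v_l=T_{l11}+W_{l11}$. By \eqref{var} and \eqref{GY},
$\frac12\cG\tP=\mathrm I+\mathrm{II}$, where
\begin{align*}
\mathrm I={}&\kappa|T|^2-\frac\kappa N|p|^2+\frac N2|v|^2-p\cdot v
+\tau\sum_lp_lW_{l11}\\
&-2b\ip{T-p\otimes h}W-b|W|^2,\\
\mathrm{II}={}&\kappa\sum_{\alpha>1}|T^\alpha|^2+b|E|^2
-\tau\sum_{\alpha>1}\sum_lw^\alpha_lE^\alpha_{l11}
-\Big(\frac\kappa N+\frac{1-\tau^2}{2N}\Big)|w|^2 .
\end{align*}
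For $b=N/2$ this is the identity in \cite[Section 3]{NV}. Put
\begin{gather*}
P=\frac{3\kappa}{n+2}-\frac{\kappa+1/2}N,\qquad
\pi_n=NP=\frac{5.1n-15}{n+2},\\
K=2b\sqrt X+\frac{4b}{n+2}+\tau .
\end{gather*}
We have $\frac N2|v|^2-p\cdot v\ge-|p|^2/(2N)$ and
$\ip{T-T^0}W=\frac2{n+2}\,p\cdot\sum_{\alpha>1}A_\alpha w^\alpha$. Using
\eqref{kato} and completing the squares in $T^0$ and $|p|$,
\begin{align*}
\mathrm I&\ge\kappa|T^0|^2-2b\ip{T^0}W+P|p|^2-K\sqrt Y|p||w|-bY|w|^2\\
&\ge-\Big(\frac{bL}\kappa+\frac{K^2}{4P}\Big)Y|w|^2 .
\end{align*}
Young's inequality and \eqref{kato} give
\[
\mathrm{II}\ge\Big(P+\frac{\tau^2}{2N}-\frac{\tau^2}{2b}\Big)|w|^2
+\frac b2|E|^2 .
\]
By \eqref{psi}, $\frac{bL}\kappa Y=\frac b\kappa(\psi-\Phi)-bX$. Minimising over
$\sqrt X$ in \eqref{lynch} shows that
$\frac12|E|^2+X|w|^2\ge\frac N{n(n+3)}|w|^2$. Thus
$N(\mathrm I+\mathrm{II})\ge J|w|^2$, with
\begin{equation}\label{J}
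\begin{split}
J={}&\pi_n+b-\frac{b(6n+2)}{n(n+3)}
-\Big[\frac{\tau^2}2\Big(\frac Nb-1\Big)+\frac{5b}{28}(1-\tau^2)\Big]\\
&-\frac{N^2K^2Y}{4\pi_n}+\frac b\kappa N\Phi .
\end{split}
\end{equation}
The square bracket is at most $(b-1)/2$, since $N\le b^2$ and $b\ge2$. Next,
$2\sqrt{XY}\le\psi/\sqrt{\kappa L}$ and $Y\le\psi/L$, so \eqref{psibounds}
gives
\[
NK\sqrt Y\le\frac b{\sqrt L}\Big(\frac{1.06}{\sqrt\kappa}
+\frac{4\sqrt N}{n+2}\sqrt{1.06}+\frac34\Big)\le\frac{2.6\,b}{\sqrt L}.
\]
Here we used $4\sqrt N/(n+2)\le8/7$. Since $b\le N/2$,
\[
\frac b{\pi_nL}\le\frac{N(N+3)}{(5.1N-9.9)(N+5.6)}\le\frac5{18}.
\]
The last inequality says $7.5N^2+39.3N\ge277.2$, which holds for $N\ge4$.
Therefore $N^2K^2Y/(4\pi_n)\le b/2$, and \eqref{J} yields
\[
J\ge\pi_n+\frac12-\frac{N(3n+1)}{n(n+3)}+\frac57N\Phi .
\]
For $n=5$, the first three terms add up to $0.4$. For $n\ge6$ their sum is at
least $(2.6n-11)/(n+2)>0.4$, because $\frac{3n+1}{n(n+3)}\le\frac3{n+2}$. Since
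$\frac27N\Phi<0.31$, we obtain $J\ge N\Phi+0.09$.

The expression $\cG\tP-2\Phi|w|^2$ is a quadratic form in $\nabla A$, and we
have shown that it is positive when $w\ne0$. When $w=0$, it is at least
$2(\kappa|T^0|^2+P|p|^2+\kappa\sum_{\alpha>1}|T^\alpha|^2)$. So it is positive
definite, uniformly on the compact set of pairs $(A,e)$ with $|H|=1$ and
$\Phi\ge0$. This completes the proof of Lemma \ref{lem:high}.\qed

\section{Quadratic Pinching with Normal Curvature}\label{sec:low}

For a family $Z=(Z_\alpha)$ of symmetric matrices, write
$R(Z)=([Z_\alpha,Z_\beta])_{\alpha,\beta}$. The DDVV inequality, proved by
Ge--Tang \cite{GT} and Lu \cite{Lu}, states that $|R(Z)|\le|Z|^2$. Applied to the
trace free part, it gives
\begin{equation}\label{ddvv}
|R(Z)|\le|\mathring Z|^2,\qquad\text{and in particular}\quad\rho\le S .
\end{equation}
Hence $|A|^2+\gamma\rho\le\frac1n|H|^2+(1+\gamma)S$, which proves the last
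sentence of Theorem \ref{thmB}.

At a given point let $\Omega=R(A)/\rho$, or $\Omega=0$ if $\rho=0$, and put
$\tilde\rho=\ip\Omega{R(A)}$. Then $\tilde\rho\le\rho$ nearby, with equality at
the point.

\begin{lemma}\label{lem:rho}
In every dimension,
\begin{align}
\cR S-2|h|^2S&\le\rho^2-2Y(\tfrac1n-S),\label{RS}\\
\cR\tilde\rho-2|h|^2\rho&\le(S+2Y-\tfrac1n)\rho,\qquad
\cG\tilde\rho\le2|\nabla\mathring A|^2 .\label{Rrho}
\end{align}
\end{lemma}
\begin{proof}
Let $\mathring G$ be the Gram matrix of the $\mathring A_\alpha$. By
\eqref{react},
\[
\tfrac12\cR S-|h|^2S=|\mathring G|^2+\rho^2-XS-Y/n .
\]
In a normal frame diagonalising $\mathring G$, the commutator bound gives
$|\mathring G|^2+\frac12\rho^2\le S^2$. This proves \eqref{RS}.

Write $R_{\alpha\beta}=[A_\alpha,A_\beta]$ and
$\mathcal J_\alpha=\sum_\beta[A_\beta,R_{\beta\alpha}]$. Then $\mathcal J$ is
the gradient of $\rho^2/4$. Choose a normal frame in which the $A_\alpha$ are
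mutually orthogonal. By \eqref{Q},
\[
\rho\,\cR\tilde\rho=2\ip{\mathcal J}{\cQ(A)}
=\sum_{\alpha\ne\beta}(|A_\alpha|^2+|A_\beta|^2)|R_{\alpha\beta}|^2
+2|\mathcal J|^2 .
\]
The sum is at most $|A|^2\rho^2$. By \eqref{ddvv}, the quadratic form
$Z\mapsto\ip{R(A)}{R(Z)}$ has operator norm at most $\rho$. Its gradient at
$\mathring A$ is $2\mathcal J$, so $|\mathcal J|^2\le\rho^2S$. Hence
$\cR\tilde\rho\le(|A|^2+2S)\rho$, which is the first part of \eqref{Rrho}. The
second follows from \eqref{ddvv} applied to each $\nabla_lA$.
\end{proof}

The next bound is a low dimensional case of a commutator estimate of Lu
\cite{Lu}.

\begin{lemma}\label{lem:Lu}
If $n\le3$ and $X\ge2Y$, then $\rho^2\le4XY$.
\end{lemma}
\begin{proof}
Take the $A_\alpha$, $\alpha>1$, mutually orthogonal, and let
$a=\max_{\alpha>1}|A_\alpha|^2$. For $i<j$ put
$y_{ij}=2\sum_{\alpha>1}(A_\alpha)_{ij}^2$ and
$d_{ij}=(\lambda_i-\lambda_j)^2$. Bessel's inequality gives $y_{ij}\le a$, and
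clearly $\sum y_{ij}\le Y$. Since $d_{ij}\le2X$ and $\sum d_{ij}\le3X$, we have
$\sum(d_{ij}-X)_+\le X$. So $\mathcal C=\sum d_{ij}y_{ij}\le X(Y+a)$, and
\[
\rho^2\le2X(Y+a)+2(Y^2-a^2)=4XY-2(Y-a)(X-Y-a)\le4XY.\qedhere
\]
\end{proof}

Now let $n\in\{2,3\}$ and $\gamma=\gamma_n$. Fix $\frac5{4n}<c<c_n$ and set
\begin{equation}\label{Philow}
\Phi=c|H|^2-|A|^2-\gamma\rho,\qquad \tP=c|H|^2-|A|^2-\gamma\tilde\rho .
\end{equation}
By compactness, initial data as in Theorem \ref{thmB} have $\Phi>0$ when $c$ is
close to $c_n$. As before, $\Phi/|H|^2$ is largest exactly at umbilic points,
and $\Phi>0$ implies $h>0$.

\begin{lemma}[Interior inequality]\label{lem:low}
There is $\theta>0$ such that, wherever $H\ne0$ and $\Phi\ge0$,
\[
\cL\tP\ge2|h|^2\Phi+\theta\big(|\nabla A|^2+|H|^2|A^-|^2\big).
\]
\end{lemma}
\begin{proof}
By \eqref{Rrho},
$\frac12\cG\tP\ge(1-\gamma)|\nabla\mathring A|^2-(c-\frac1n)|\nabla H|^2$. In
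both dimensions $(1-\gamma)\frac{2N}{n(n+2)}\ge c_n-\frac1n$. So \eqref{kato}
bounds $\cG\tP$ below by a positive multiple of $|\nabla A|^2$.

Let $\vartheta=1/(nc_n-1)$, which is $9/4$ for $n=2$ and $2$ for $n=3$. The
condition $\Phi\ge0$ says that
$\frac1n\ge\vartheta(S+\gamma\rho)+\vartheta(c_n-c)$. By Lemma \ref{lem:rho},
\begin{align*}
\cR\tP-2|h|^2\Phi&\ge(2Y+\gamma\rho)(\tfrac1n-S)-2\gamma\rho Y-\rho^2\\
&\ge2\vartheta(c_n-c)Y+\Gamma(\rho),
\end{align*}
where
\[
\Gamma(r)=(\vartheta-1)\big(2YS+\gamma r(S+2Y)\big)-(1-\vartheta\gamma^2)r^2 .
\]
The function $\Gamma$ is concave and $\Gamma(0)\ge0$. To prove
$\Gamma(\rho)\ge0$, it suffices to check the sign at some upper bound for
$\rho$.

If $Y\ge S/3$, we use $\rho\le S$. In both dimensions
$(\vartheta-1)(2+5\gamma)/3\ge1$, so $\Gamma(S)\ge0$. If $Y<S/3$, write
$Y=s^2X$ with $s\ge0$. Lemma \ref{lem:Lu} gives $\rho\le2sX$, and
$\Gamma(2sX)=2(\vartheta-1)sX^2\,q_n(s)$, where
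\begin{align*}
q_2(s)&=s^3+\tfrac13s^2-\tfrac59s+\tfrac19=(s-\tfrac13)^2(s+1),\\
q_3(s)&=s^3+\tfrac35s^2-\tfrac{21}{25}s+\tfrac15
\ge(s-\tfrac38)^2(s+\tfrac{27}{20}).
\end{align*}
Both are nonnegative.
\end{proof}

\section{Boundary Proof}\label{sec:bdry}

We now treat the two theorems together. For $n\ge5$ let $\Phi=\Phi_b$ and
$\chi=1$. For $n\le3$ let $\Phi$ be given by \eqref{Philow} and $\chi=0$. Where
$\Phi\ge0$ we have $|A|\le C|H|$ and $|\nabla\tP|\le C|A||\nabla A|$.

Let $\mu=F$ be the outward conormal, and let $i,j$ be indices tangent to the
boundary. By \cite[Lemma 4.1]{NV},
\begin{equation}\label{bid}
\begin{gathered}
A_{i\mu}=0,\qquad \nabla^\perp_\mu H=H,\\
(\nabla_\mu A)_{ij}=\delta_{ij}A_{\mu\mu}-A_{ij},\qquad
(\nabla_\mu A)_{\mu\mu}=2H-nA_{\mu\mu}.
\end{gathered}
\end{equation}
Consequently $\nabla^\perp_\mu\nu=0$, $\partial_\mu|H|^2=2|H|^2$, and
$Q_c=c|H|^2-|A|^2$ satisfies
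\begin{align}
\partial_\mu Q_c&=-2Q_c+4c|H|^2-6\ip H{A_{\mu\mu}}+2n|A_{\mu\mu}|^2,\label{bQ}\\
\partial_\mu|A^-|^2&=-2|A^-|^2-2n|A^-_{\mu\mu}|^2 .\label{bY}
\end{align}

\begin{lemma}[Boundary inequality]\label{lem:bdry}
At a boundary point with $H\ne0$ and $\Phi\ge0$, an upper support satisfies
\[
\partial_\mu\tP\ge-2\chi\Phi+\theta_\partial|H|^2,
\]
where $\theta_\partial=\frac1{20n}$ for $n\ge5$ and
$\theta_\partial=2c-\frac5{2n}>0$ for $n\le3$.
\end{lemma}
\begin{proof}
For $n\ge5$ we adapt the calculation in \cite[Section 7]{NV}. Choose the minimum
eigenvector $e$ tangent to the boundary or equal to $\mu$, and put
$x=h_{\mu\mu}\ge0$. By \eqref{bid}, $\partial_\mu h(e,e)$ equals $x-\lambda_1$
in the first case, and $2-n\lambda_1>0=x-\lambda_1$ in the second. With
\eqref{bQ} and \eqref{bY}, this gives
\[
\partial_\mu\tP+2\Phi\ge2\lambda_1+(1-N\lambda_1)x
+\kappa\Big(\frac4N-6x+2nx^2\Big).
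\]
The right side is affine in $\lambda_1\in[0,1/n]$. At $\lambda_1=0$ it is at
least $\frac1n\big(4\kappa-\frac{(6\kappa-1)^2}{8\kappa}\big)=\frac{31}{560n}$.
At $\lambda_1=1/n$ it is at least $\frac2n-\frac\kappa{2n}=\frac3{5n}$.

For $n\le3$, the commutators $[A_\alpha,A_\beta]$ have only tangential
components, so \eqref{bid} gives $\partial_\mu\tilde\rho=-2\rho$. Completing the
square in \eqref{bQ}, we find
$\partial_\mu\tP\ge-2\Phi+(4c-\frac9{2n})|H|^2$. Finally use
$\Phi\le(c-\frac1n)|H|^2$.
\end{proof}

\begin{proposition}[Preservation]\label{prop:pres}
Suppose a compact flow initially has $H\neq0$ and $\Phi\ge\delta|H|^2$. Assume
$\delta>0$, and $\delta<\theta_\partial/4$ if there is a boundary. Then both
conditions persist, $T<\infty$, and
\begin{equation}\label{minH}
(T-t)\min_{M_t}|H|^2\le C .
\end{equation}
\end{proposition}
\begin{proof}
Work on the largest time interval on which $H\ne0$ and $\Phi>0$, and recall that
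$\cL|H|^2=2|h|^2|H|^2-2|\nabla H|^2$. For small $\sigma>0$, consider a first
zero of $\Phi-\delta'|H|^2$, where $\delta'=(1-\sigma)\delta e^{-\sigma t}$. At
an interior zero, Lemma \ref{lem:high} or \ref{lem:low} gives
$\cL(\tP-\delta'|H|^2)>0$. At a boundary zero, the outward derivative is at
least $(\theta_\partial-4\delta')|H|^2>0$. Both are impossible, and letting
$\sigma\to0$ gives $\Phi\ge\delta|H|^2$.

Let $\Xi=\log(\Phi|H|^{2\chi})$. Since
$\cL\log|H|^2\ge2|h|^2-2|\nabla^\perp\nu|^2$, the interior inequalities and
Lemma \ref{lem:bdry} give, in the sense of upper supports,
\[
\cL\Xi\ge2|h|^2\ge C^{-1}e^{\Xi/(1+\chi)},\qquad \partial_\mu\Xi>0 .
\]
Thus $\min\Xi$ increases and $|H|$ stays bounded away from zero, so the interval
is all of $[0,T)$. Comparison with the ordinary differential equation gives
$T<\infty$ and $(T-t)e^{\min\Xi/(1+\chi)}\le C$. This implies \eqref{minH}.
\end{proof}

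The preservation statements in Theorems \ref{thmA} and \ref{thmB} follow, since
a strict initial inequality holds with a slightly larger $\delta$.

\section{Gradient Estimates and Ancient Limits}\label{sec:grad}

Fix $\delta>0$. Let $\mathcal A$ be the class of complete connected flows
without boundary on $(-\infty,0]$ such that $|A|\le1$ and, at each point, either
$A=0$, or $H\ne0$ and $\Phi\ge\delta|H|^2$. Set $\Phi=0$ where $A=0$. Then
$\Phi$ is continuous and comparable to $|A|^2$. By the interior derivative
estimates and compactness for immersions \cite{AB,Breuning}, $\mathcal A$ is
compact under smooth pointed convergence, up to translation. It is also
invariant under moving the base time backwards.

Where $\Phi>0$, it is a supersolution of the heat equation in the sense of upper
supports. The barrier proof of the strong maximum principle uses the inequality
only on this set. Hence a flow in $\mathcal A$ with $A(p,0)=0$ at some point is
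flat.

\begin{lemma}\label{lem:deriv}
Every flow in $\mathcal A$ satisfies $|\nabla A|\le C|A|^2$ and
$|\nabla^2A|\le C|A|^3$.
\end{lemma}
\begin{proof}
We use quotients of the kind introduced by Huisken--Sinestrari \cite{HS}. For
$\eta>0$, let $\omega=\Phi+\eta$ and
\[
G_1=|\nabla A|^2/\omega^2,\qquad G_2=|\nabla^2A|^2/\omega^3 .
\]
By compactness, each positive linear combination of these, and $G_1$ itself,
attains its supremum over all flows in $\mathcal A$ at some point $(p,0)$ of one
flow. If the supremum is positive, that flow is not flat, so $A(p,0)\ne0$.
Replacing $\Phi$ by $\tP$ retains the local maximum. Constants below do not
depend on $\eta$.

We have $\cL|\nabla A|^2\le-2|\nabla^2A|^2+C|A|^2|\nabla A|^2$ and
$\cL\omega\ge\theta|\nabla A|^2$. At a maximum of $G_1$ we also have
$\nabla\log|\nabla A|^2=2\nabla\log\omega$, so
\[
0\le\cL\log G_1\le-\frac{2|\nabla^2A|^2}{|\nabla A|^2}
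+\frac12\big|\nabla\log|\nabla A|^2\big|^2+C|A|^2
-\frac{2\theta|\nabla A|^2}\omega .
\]
The first two terms on the right have nonpositive sum, and $|A|^2\le C\omega$.
Hence $G_1\le C$.

It follows that $|\nabla\omega|\le C\omega^{3/2}$. Using
$\cL\nabla^2A=A*A*\nabla^2A+A*\nabla A*\nabla A$, the inequality
$\cL\omega\ge0$ and Young's inequality, we obtain
\[
\cL G_1\le-\omega G_2+C\omega,\qquad \cL G_2\le C\omega(G_2+1).
\]
For a large fixed $k$, this bounds $G_2+kG_1$ at its maximum. Now let
$\eta\to0$.
\end{proof}

\begin{proposition}[Rigidity]\label{prop:rigid}
Every nonflat flow in $\mathcal A$ is a shrinking round sphere.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:deriv} and \eqref{Q},
$\big|\nabla|A|^{-1}\big|+\big|\partial_t|A|^{-2}\big|\le C$ wherever $A\ne0$.
So $A$ vanishes nowhere. Let $\delta_*=\inf\Phi/|H|^2\ge\delta$. Take points
approaching the infimum, and rescale so that $|H|=1$ at each. The curvature is
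then comparable to $1$ on a backward parabolic neighbourhood of fixed size, and
a subsequence converges smoothly on a smaller one.

On the limit, $\Phi-\delta_*|H|^2$ is nonnegative, vanishes at the base point,
and satisfies
\[
\cL(\tP-\delta_*|H|^2)\ge\theta\big(|\nabla A|^2+|H|^2|A^-|^2\big).
\]
By the strong maximum principle it vanishes identically. Hence $\nabla A=0$ and
$A^-=0$, so $\nabla h=0$. The Ricci identity and the Gauss equation give
$\lambda_i\lambda_j(\lambda_i-\lambda_j)=0$. Since $h>0$, the limit is umbilic.
Thus $\delta_*$ is the largest possible value of $\Phi/|H|^2$, and the original
flow is umbilic everywhere. Being complete and nonflat, it is a round sphere.
\end{proof}

\section{Convergence}\label{sec:conv}

We use the following result, \cite[Lemma A.1]{NV}, whose closed version is
standard. Consider free boundary flows in balls with radii bounded below, and
with uniform bounds for $|A|$, $|\nabla A|$ and $|\nabla^2A|$ on a time
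interval. At later times in the interval, all derivatives of $A$ are bounded up
to the boundary, and pointed subsequences converge smoothly to complete flows.
If the radii tend to infinity, a limit either has no boundary, or has free
boundary on a hyperplane and reflects to a smooth complete flow. Finally, a flow
extends past a finite time if these three quantities stay bounded.

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
By Proposition \ref{prop:pres}, $\Phi\ge\delta|H|^2$ for some $\delta>0$, and
$T<\infty$. The remaining steps follow the outline of \cite[Section 8]{NV}, with
Proposition \ref{prop:rigid} in place of the classification used there.

\smallskip\noindent\emph{Type I bound.}
The function
\[
\Theta(t)=\max_{M_t}\big(|A|+|\nabla A|^{1/2}+|\nabla^2A|^{1/3}\big)
\]
is unbounded. Take any times $t_k\to T$ with
$\Theta(t_k)=\max_{[0,t_k]}\Theta$, and rescale by $\Theta(t_k)$ about a point
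attaining the maximum. A subsequential limit, doubled if it has boundary, is a
nonflat member of $\mathcal A$. So the limit is a shrinking sphere or
hemisphere. Since it is compact and $M$ is connected, the convergence holds on
all of $M$. In particular, the limit has boundary exactly when $M$ does.

It follows that $\min_{M_{t_k}}|H|/\Theta(t_k)\to\sqrt n$ and that the diameter
of $M_{t_k}$ tends to zero. By \eqref{minH}, $(T-t)\Theta(t)^2$ is bounded at
times when the running maximum is attained, and hence at all times. The speed is
therefore integrable, and there is a point $q$ with
\begin{equation}\label{pos}
|F-q|\le Cr,\qquad r=\sqrt{T-t}.
\end{equation}
If there is a boundary, then $|q|=1$.

\smallskip\noindent\emph{Limits at the extinction scale.}
Rescale parabolically about $(q,T)$ by any sequence of factors tending to
infinity. A subsequence converges on $(-\infty,0)$, and by \eqref{pos} the limit
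is bounded at each time, hence nonflat. By Proposition \ref{prop:rigid} and
\eqref{pos}, it is a sphere or hemisphere centred at the origin which vanishes
at time zero. In the second case it lies in $\{\ip xq\le0\}$ and its
$(n+1)$-plane contains $q$. The convergence is again global. Therefore,
uniformly as $t\to T$,
\[
|\mathring A|/|H|\to0,\qquad r^2|H|^2\to n/2,\qquad
|\nabla^kA|\le C_kr^{-k-1},
\]
and the intrinsic diameter is at most $Cr$.

\smallskip\noindent\emph{Planarity.}
We prove a late time version of Naff's estimate \cite{Naff}, valid in every
dimension. Fix a small $\sigma>0$ and let $Q=\sigma|H|^2-|\mathring A|^2$. For
$\eta$ much smaller than $\sigma$, we have $|\mathring A|^2\le\eta|H|^2$ after
some time $t_0$. By \eqref{RS}, \eqref{kato} and $\rho^2\le4SY$,
\[
\frac{\cL Q}{2Q}\ge\frac{|H|^2}n+\frac{|\nabla A|^2}{C\sigma|H|^2}.
\]
By \eqref{react}, \eqref{GY}, \eqref{lynch} and Young's inequality,
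\[
\cL|A^-|^2\le C|A^-|^2\Big(\eta|H|^2+\frac{|\nabla A|^2}{|H|^2}\Big).
\]
Here $C$ depends only on $n$. So for small $\sigma$, the function
$f=|A^-|^2/\sqrt Q$ satisfies $\cL f\le\ip{\nabla Q}{\nabla f}/Q$. At the
boundary, \eqref{bQ} gives $\partial_\mu Q\ge(2\sigma-C\sqrt\eta)|H|^2>0$. With
\eqref{bY}, this shows $\partial_\mu f<0$ wherever $f>0$. The maximum principle
bounds $f$, and so $r|A^-|\le Cr^{1/2}$.

\smallskip\noindent\emph{The limiting plane.}
Interpolating at scale $r$ with the bounds on four derivatives gives
$r^2|\nabla A^-|+r^3|\nabla^2A^-|\le Cr^{1/4}$. The part of the contracted
Codazzi equation orthogonal to $\nu$ is
\[
\sum_j(|H|\delta_{ij}-h_{ij})\nabla^\perp_j\nu
=\sum_j(\nabla_jA^-_{ij})^- .
\]
The matrix on the left is comparable to $r^{-1}g$. Hence
$r|\nabla^\perp\nu|+r^2|\nabla^2\nu|\le Cr^{1/4}$, and the evolution equation
for $H$ gives $r^2|\nabla^\perp_{\partial_t}\nu|\le Cr^{1/4}$.

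Let $\Pi$ be the orthogonal projection onto $dF(TM)\oplus\R\nu$. Then
\begin{align*}
|D\Pi|&\le C(|A^-|+|\nabla^\perp\nu|)\le Cr^{-3/4},\\
|\partial_t\Pi|&\le C(|H||\nabla^\perp\nu|+|\nabla^\perp_{\partial_t}\nu|)
\le C(T-t)^{-7/8}.
\end{align*}
So $\Pi$ converges uniformly to the projection onto a single subspace $V$. All
subsequential limits at the extinction scale therefore coincide. Writing the
rescaled submanifolds as graphs over this limit, after flattening the support
sphere in the boundary case, gives smooth convergence of the whole family.
\end{proof}

\section{Sharpness}\label{sec:sharp}

We first show that invariance under the reaction equation is necessary for
preservation.

\begin{proposition}\label{prop:ode}
Let $U\subset\operatorname{Sym}^2(\R^n)\otimes\R^m$ be an open connected
$O(n)\times O(m)$-invariant cone containing the nonzero umbilic tensors. If the
condition $A\in U$ is preserved by closed flows, or by free boundary flows, then
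every solution of $\dot A=\cQ(A)$ starting in $U$ stays in $U$.
\end{proposition}
\begin{proof}
Suppose some solution leaves $U$. We begin with Bony's nearest point argument
\cite{Bony}. There are $A_0\in U$ and a nearest point $A_*\notin U$ such that
the linear form $\ell(Z)=\ip Z{A_0-A_*}$ has $\ell(\cQ(A_*))<0$. Otherwise the
distance $d$ from the solution to the complement of $U$ would satisfy
$\dot d\ge-Cd$ almost everywhere, and could not reach zero. We have
\begin{equation}\label{ball}
A_*+Z\in U\qquad\text{whenever}\quad2\ell(Z)>|Z|^2 .
\end{equation}
The orbit of $A_*$ misses this ball, so $\ell$ vanishes on its tangent space.

\smallskip\noindent\emph{Prescribing a quadratic piece.}
For any $A_1\in U$ there is an initial submanifold with $A\in U$ everywhere
which contains a small piece of the graph of $\frac12A_1(x,x)$. Start from a
round sphere or, in the boundary case, from a late time slice of a convex
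hypersurface flow \cite{Stahl}. Near an interior point, a cutoff replaces its
graph function by the quadratic Taylor polynomial $\frac12A^0(x,x)$. Join $A^0$
to $A_1$ by a smooth path $A^s$ in $U$. In a very small ball, use the graph of
$\frac12A^{s(x)}(x,x)$, where $s$ passes from $0$ to $1$ sufficiently slowly as
a function of $-\log|x|$. Its second fundamental form is as close as we wish to
$A^{s(x)}$.

\smallskip\noindent\emph{Touching $A_*$.}
Since $\ell\ne0$, there are $\xi\in\R^m$ and a symmetric matrix $B$ with a
positive eigenvalue such that $\ell(Z\otimes\xi)=\tr(BZ)$. In an eigenbasis with
$B_{11}>0$, let $G=\diag(1,\eta,\dots,\eta)$ and $\varrho^2=G(x,x)$. Define
$\phi$ by
\[
\phi(0)=0,\qquad D\phi=\sigma Gx,\qquad
\sigma=\frac{s\varrho^4}{\varrho^4+\varrho_0^4}.
\]
Since $0\le\varrho\sigma'\le4\sigma$, for small fixed $\eta>0$ we have
$\ell(D^2\phi\otimes\xi)\ge\frac12B_{11}\sigma$.

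Consider the graph of $u=\frac12A_*(x,x)+P_4(x)+\phi(x)\xi$, with $P_4$ a
homogeneous quartic. In the Gram--Schmidt frames its second fundamental form is
$A_*+Z$, where
\[
Z=D^2P_4+q_*(x)+D^2\phi\otimes\xi+O(|x|^4+\sigma|x|^2)
\]
and $q_*$ is a quadratic form determined by $A_*$. A nonzero homogeneous second
order operator with constant coefficients maps quartic forms onto quadratic
forms. So we may arrange that $\ell(D^2P_4+q_*)=a|x|^2$, with $a>0$ and
$2na+\ell(\cQ(A_*))<0$.

As $|Z|\le C(|x|^2+\sigma)$, \eqref{ball} holds for $0<|x|\le r_0$ when $s$ and
$r_0$ are small, uniformly in $\varrho_0$. It also gives
$A_1=A_*+sG\otimes\xi\in U$. Choose $r_0$ and then $\varrho_0$ small enough. On
$r_0/2\le|x|\le r_0$, we can then join $u$ to $\frac12A_1(x,x)$ by a cutoff
without leaving $U$. Inserting this into the quadratic piece gives a submanifold
with $A\in U$ except at one point $p$, where $A=A_*$. At $p$, the connection
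terms in $\Delta A$ are tangent to the orbit of $A_*$. Hence
$V_*=\Delta A+\cQ(A_*)$ has $\ell(V_*)=2na+\ell(\cQ(A_*))<0$.

\smallskip\noindent\emph{Leaving $U$.}
Add $\frac12\zeta(x,x)$ to $u$ near $p$, using a fixed cutoff, and run the flow.
The data are unchanged near the boundary, so the compatibility conditions still
hold. In evolving frames, the curvature at $(p,t)$ depends smoothly on
$(\zeta,t)$ and equals $A_*+\zeta+tV_*+O(t^2+t|\zeta|)$. By the implicit
function theorem it equals $A_*$ for some $\zeta=-tV_*+O(t^2)$.

For this $\zeta$ we have $\ell(\zeta)\ge|\zeta|/C$. Near $p$, the initial value
of $2\ell(Z)-|Z|^2$ changes by $2\ell(\zeta)+O(|\zeta||x|+|\zeta|^2)$, so it
becomes positive on a fixed neighbourhood of $p$. Elsewhere $A\in U$ by
openness, if $t$ is small. This flow starts in $U$ and leaves it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The cones $\{F_\e>0\}$ and $\{\Phi_b>0\}$ are connected, since for $|H|=1$ the
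defining functions are concave in $(h,A^-)$. In (iii) we may replace $U$ by its
component containing the umbilic tensors. By Proposition \ref{prop:ode}, it
suffices in each case to find a solution of $\dot A=\cQ(A)$ leaving the cone.

Let $E_{ij}$ be the elementary matrices, and consider
\[
A_1=\diag(s-d,l,\dots,l,s+d),\qquad A_2=\beta(E_{1n}+E_{n1}),
\]
with all other shape operators zero. Up to scaling and a change of time, the
equation keeps $s$ and $l$ fixed and reads
\[
\dot d=4\beta^2d,\qquad \dot\beta=2(\beta^2+d^2-e_0)\beta,\qquad
e_0=s^2+\tfrac{n-2}2l^2 .
\]
The quantity $(e_0+d^2-\beta^2)/d$ is constant. For each
$0<d_\infty<\sqrt{e_0}$ there is thus an orbit
\begin{equation}\label{orbit}
\beta^2=(d_\infty-d)(e_0/d_\infty-d),\qquad 0<d<d_\infty,
\end{equation}
along which $d$ increases to $d_\infty$.

For $n=3$, take $s=l=1$. When $d_\infty=1$ and $d=5/8$, we have
$\beta^2=21/64$, $|A|^2=\frac{71}{144}|H|^2$ and $F_0>0$. If $d_\infty$ is
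slightly larger than $1$, the orbit starts arbitrarily near this tensor and
reaches $\lambda_1=1-d<0$. This proves (iii). It also proves (i) for $n=3$,
since $F_\e>0$ implies $h>0$.

For $n=4$, take $s=6$ and $l=5$, so that $e_0=61$, and let $d_\infty=4.88$. Then
\[
F_0=\tfrac{2822}{15}-4d-7.1d^2-8.6\beta^2 .
\]
At $d=4.6$ we have $\beta^2=2.212$ and $F_0>0.47$. As $d\to d_\infty$, $F_0$
tends to a limit less than $-0.46$. This proves (i).

For (ii), take $|H|=1$, and choose $A_1$ with $\tau=1/\sqrt2$ and
$\kappa X=\psi$, so that $\Phi_b=0$ at $\beta=0$. As $n\to\infty$,
\[
\Lambda=\frac{1+o(1)}{2\sqrt{\kappa n}},\qquad
|h|^2-\Lambda^2=(n-2)l^2+2\lambda_1\lambda_n=\frac{1+o(1)}n,
\]
and $\lambda_1$ is simple. For small $\beta\ne0$, adjust $A_1$ slightly to keep
$\Phi_b=0$. Identity \eqref{Rexact}, which holds for every $b$, gives
\begin{align*}
\frac{\cR\Phi_b}Y&=2L(|h|^2-\Lambda^2-Y)-2\kappa\Lambda^2-\tau\Lambda\\
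&\le\frac1{\sqrt n}\Big(\frac15-\frac1{2\sqrt{2\kappa}}+o(1)\Big).
\end{align*}
This is negative for large $n$, so the solution through this tensor crosses
$\Phi_b=0$ from inside.
\end{proof}

\begin{remark}\label{remBN}
For surfaces in $\R^4$, the condition stated in the arXiv version of \cite{BN}
includes $|A|^2+\frac1{30}|R^\perp|<\frac{29}{40}|H|^2$. We have not used these
constants. For $n=2$, $s=1$ and $d_\infty=0.68$, the orbit \eqref{orbit} lies in
this cone at $d=0.54$ and outside it near $d_\infty$. By Proposition
\ref{prop:ode}, that particular cone is not preserved.
\end{remark}

\end{document}
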